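# The reduced BMW algebra of type B and the determinant of the full twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Häring-Oldenburg's structure theorem for the reduced Birman–Murakami–Wenzl algebra of Coxeter type B. The eigenvalues of the full twist give semisimplicity. Its determinant gives the dimensions of the simple modules, and these force the branching rule. The isomorphism with the tangle algebra then reduces to the non-vanishing of a single tangle, and faithfulness of the Markov trace follows from semisimplicity.

## 1. The theorem

Let $q,\lambda,u$ be indeterminates, $k=\mathbb C(q,u)$ and $K=k(\lambda)$. Put
$$\delta=q-q^{-1},\quad x=1-\frac{\lambda-\lambda^{-1}}{\delta},\quad q_0=q^{-1},\quad q_1=u-\frac1{qu},\quad A=\frac{q_1x}{1-q_0\lambda}.$$

**The algebra.** Let $B_0=K$. For $n\ge1$, the $K$-algebra $B_n$ has invertible generators $Y,X_1,\dots,X_{n-1}$. They satisfy the type B braid relations
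$$X_iX_{i+1}X_i=X_{i+1}X_iX_{i+1},\qquad X_1YX_1Y=YX_1YX_1,$$
and all other pairs of generators commute. The elements $e_i$ are defined by
$$X_i-X_i^{-1}=\delta(1-e_i),\tag{R1}$$
and the remaining relations are
$$X_ie_i=\lambda e_i,\qquad e_iX_{i-1}^{\pm1}e_i=\lambda^{\mp1}e_i,\tag{R2}$$
$$Y^2=q_1Y+q_0,\qquad YX_1Ye_1=e_1,\qquad e_1Ye_1=Ae_1.\tag{R3}$$
The roots of the quadratic relation for $Y$ are $u$ and $-1/(qu)$.

**The tangle algebra.** Consider isotopy classes of ribbon $(n,n)$-tangles in $(\mathbb R^2\setminus\{0\})\times[0,1]$. Let $X_i$ be the crossing of ribbons $i$ and $i+1$, and $e_i$ the cup-cap tangle. Let $Y_0$ be the blackboard-framed braid in which the first ribbon circles the axis once. Pulling a cup past the axis shows that $Y_0X_1Y_0e_1=X_1e_1$, which is $e_1$ with one full twist. The tangle $Y$ is $Y_0$ with a compensating half twist, so that $YX_1Ye_1=e_1$ is an isotopy.

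Following [HO], $G_n$ is the $K$-algebra of the monoid generated by $X_i^{\pm1},e_i,Y^{\pm1}$, modulo (R1)–(R3). These may be imposed as algebra relations or, more strongly, as local skein relations. The proof covers both readings. There is a natural surjection $\Psi_n:B_n\to G_n$.

**Labels.** Let $\Gamma_n$ be the set of ordered pairs $\mu$ of Young diagrams of total size $|\mu|\in\{n,n-2,\dots\}$. Write $\mu\sim\nu$ if one is obtained from the other by adding a box. Let $d_\mu$ be the number of standard tableaux of shape $\mu$. For $|\mu|=n-2f$ put
$$N(n,\mu)=\frac{n!}{f!\,|\mu|!}\,d_\mu .$$

**Theorem.**

1. *$\Psi_n$ is an isomorphism, and $B_n$ is split semisimple. Its simple modules $V_n^\mu$ are indexed by $\mu\in\Gamma_n$. Moreover, $\dim V_n^\mu=N(n,\mu)$ and $\dim B_n=2^n(2n-1)!!$.*
2. *The natural map $B_{n-1}\to B_n$ is injective, and*
$$\operatorname{Res}V_n^\mu\cong\bigoplus_{\nu\in\Gamma_{n-1},\ \nu\sim\mu}V_{n-1}^\nu .$$
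3. *The formula $e_nae_n=x\,\varepsilon(a)e_n$ defines maps $\varepsilon:B_n\to B_{n-1}$. Their iterate $\operatorname{tr}:B_n\to K$, the Markov trace, is a faithful trace. There are nonzero rational functions $Q_\mu\in K$, independent of $n$, such that $\operatorname{tr}(p)=Q_\mu/x^n$ for every minimal idempotent $p$ in the component $\mu$ of $B_n$.*

This is the main theorem of [HO], with one necessary correction. It is stated there over $K_0=\mathbb C(q,\lambda,q_1)$, of which $K$ is a quadratic extension. Over $K_0$ the one-strand algebra $K_0[Y]/(Y^2-q_1Y-q_0)\cong K$ is a field, whereas $\Gamma_1$ has two elements. So the labelling requires the eigenvalues of $Y$, which [HO] also uses when identifying the Hecke quotient. Section 7 deduces the form of the theorem over $K_0$ itself.

## 2. Earlier proofs and what is new

Häring-Oldenburg follows Wenzl's method [W1]. He first constructs the trace and then identifies the ideal generated by the $e_i$ with a Jones basic construction. To continue the induction he imports nondegeneracy of the trace from a Hecke or dotted Brauer algebra. He also sketches a second proof, using a spanning set of size $2^n(2n-1)!!$ and a Gram determinant in the classical limit.

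Later work treats cyclotomic BMW algebras of every level, and proves freeness over suitable rings, which we do not consider.

- Goodman and Hauschild Mosley [GH1, GH2] obtain a spanning set and the trace from the skein theory of the solid torus. They then use Wenzl's method with a recursion for the weights of the trace.
- Wilcox and Yu [WY] use a spanning set and specialization to cyclotomic Brauer algebras.
- Rui and Xu [RX] construct seminormal representations.
- Gao, Rui and Song [GRS1] prove a basis theorem using parabolic category $\mathcal O$ for quantum groups.

The recent general framework of Goodman and Wenzl [GW] takes generic faithfulness of the trace as an axiom.

**What is new** is the proof, which reverses the usual order: the representation theory comes first and the trace last. The main step is the identity
$$f\cdot\dim V_n^\mu=n(n-1)\dim V_{n-2}^\mu\qquad(|\mu|=n-2f,\ f\geq 1),$$
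obtained by counting powers of $\lambda$ in the determinant of the full twist. It implies that if a simple module exists, then so does every module that the Bratteli diagram predicts in its restriction. Thus the existence of one module implies the existence of all those needed. We use no basis or sharp spanning set, classical limit, Gram determinant, basic construction, seminormal form for $B_n$, or formula for the weights.

Several ingredients have precedents. Taking the determinant of the full twist is Springer's device for finding its eigenvalues on Hecke algebra modules [GP, §9.2]; we use it in the opposite direction. Separating modules by Jucys–Murphy eigenvalues is familiar [E, GRS2], as is the functor $V\mapsto eV$ [CMPX]. Colouring the axis by a quantum group module follows [OR], and our choice of highest weight parallels [ES]. Lemmas 1 and 2 are known in substance [HO], and we prove them in full.

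We quote two standard inputs, neither of which concerns type B BMW algebras. One consists of basic facts about $U_v(\mathfrak{so}_{2m})$, stated in Section 5 and used only to show that one tangle is nonzero. The other is the following, which [HO] also uses.

**(H)** [H, AK] *The type B Hecke algebra, given by the braid relations together with $X_i^2=\delta X_i+1$ and $Y^2=q_1Y+q_0$, is split semisimple over $k$. Its simple modules $S^\mu$ are indexed by pairs of Young diagrams of size $n$, the two diagrams corresponding to the two eigenvalues of $Y$. One has $\dim S^\mu=d_\mu$ and $\operatorname{Res}S^\mu=\bigoplus_{\nu=\mu-\square}S^\nu$.*

We write $H_n$ for this algebra over $K$, so that $H_n=B_n/(e_1,\dots,e_{n-1})$. The $d_\mu$ are also the character degrees of the hyperoctahedral groups. The regular representation, restriction and induction therefore give, for $|\mu|=r$,
$$\sum_{|\nu|=r}d_\nu^2=2^rr!,\qquad \sum_{\nu=\mu-\square}d_\nu=d_\mu\ \ (r>0),\qquad\sum_{\nu=\mu+\square}d_\nu=2(r+1)d_\mu.\tag{1}$$

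## 3. Relations

Until injectivity is proved, $B_m$ inside $B_n$ means the image of $B_m$. Put
$$L_1=Y,\qquad L_{i+1}=X_iL_iX_i,\qquad Z_n=L_1L_2\cdots L_n,\qquad Z_0=1.$$
By the braid relations, $L_i$ commutes with $Y$ and with $X_j$ for $j\ne i-1,i$. Hence the $L_i$ commute with each other, and $X_i$ commutes with $L_iL_{i+1}$. So the *full twist* $Z_n$ is central in $B_n$.

The $X_i$ are all conjugate, and hence so are the $e_i$. Since $YX_1Y$ commutes with $X_1$, it commutes with $e_1$. Reversal of words therefore preserves the defining relations, so every identity may also be read backwards.

**Lemma 1.** *For $|i-j|=1$,*
$$e_i^2=xe_i,\qquad X_i^2=1+\delta X_i-\delta\lambda e_i,\tag{2}$$
$$e_iX_j^{\pm1}e_i=\lambda^{\mp1}e_i,\qquad e_ie_je_i=e_i,\qquad X_i^{\pm1}X_j^{\pm1}e_i=e_je_i,\tag{3}$$
$$L_iX_iL_ie_i=e_i,\qquad Z_{i+1}e_i=\lambda Z_{i-1}e_i.\tag{4}$$
*In particular, $e_i$ and $X_i^{-1}$ are polynomials in $X_i$.*

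*Proof.* For (2), multiply (R1) by $e_i$ and by $X_i$.

Conjugation by $X_iX_jX_i$ interchanges $X_i$ and $X_j$, so (R2) gives the first identity of (3). For the second, multiply (R1) for the index $j$ by $e_i$ on both sides. For the third, $g=X_i^{\pm1}X_j^{\pm1}$ satisfies $ge_ig^{-1}=e_j$, so
$$e_je_i=ge_iX_j^{\mp1}X_i^{\mp1}e_i=ge_i.$$

The first identity of (4) holds for $i=1$ by (R3). The braid relations and (3) give the inductive step:
$$L_{i+1}X_{i+1}L_{i+1}e_{i+1}=X_iX_{i+1}(L_iX_iL_i)X_{i+1}X_ie_{i+1}=X_iX_{i+1}(L_iX_iL_i)e_ie_{i+1}=X_iX_{i+1}e_ie_{i+1}=e_{i+1}.$$
It follows that $L_iL_{i+1}e_i=\lambda e_i$, which gives the second identity. ∎

**Lemma 2.** *Let $C_1=\{1,Y\}$ and $C_n=\{1,X_{n-1},e_{n-1},L_n\}$ for $n\ge2$. Then for $n\ge1$:*

- (a) *$B_n=\sum_{\gamma\in C_n}B_{n-1}\gamma B_{n-1}$, so $B_n$ is finite dimensional;*
- (b) *$B_{n+1}e_n=B_ne_n$;*
- (c) *$e_nB_ne_n=B_{n-1}e_n$.*

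*Proof.* The elements $X_n$ and $e_n$ commute with $B_{n-1}$. Lemma 1 gives the following table, whose middle two rows are omitted when $n=1$.

| $\gamma$ | $X_n\gamma e_n$ | $X_n\gamma X_n$ |
|---|---|---|
| $1$ | $\lambda e_n$ | $1+\delta X_n-\delta\lambda e_n$ |
| $X_{n-1}$ | $e_{n-1}e_n$ | $X_{n-1}X_nX_{n-1}$ |
| $e_{n-1}$ | $X_{n-1}^{-1}e_n$ | $X_{n-1}^{-1}e_nX_{n-1}^{-1}$ |
| $L_n$ | $L_n^{-1}e_n$ | $L_{n+1}$ |

Part (a) is clear for $n=1$. Assume it for $n$. The table shows that $B_ne_n$ is stable under left multiplication by $X_n$, which proves (b).

Next consider the $B_n$-bimodule
$$U=B_n+B_nX_nB_n+B_ne_nB_n+L_{n+1}B_n.$$
The table and the identity
$$X_nL_{n+1}=X_n^2L_nX_n=L_nX_n+\delta L_{n+1}-\delta\lambda e_nL_n^{-1}$$
show that $X_nU\subseteq U$. So $U$ is a left ideal containing $1$, which proves (a) for $n+1$.

For (c), we need $e_n\gamma e_n\in B_{n-1}e_n$ for $\gamma\in C_n$. By (2), (3) and (R3), only $\gamma=L_n$ with $n\ge2$ remains. By (R1) and (4),
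$$L_n=X_{n-1}L_{n-1}X_{n-1}^{-1}+\delta X_{n-1}L_{n-1}-\delta L_{n-1}^{-1}e_{n-1}.$$
The last two terms are covered by the other cases, since $L_{n-1}\in B_{n-1}$. For the first term, (3) gives
$$e_nX_{n-1}L_{n-1}X_{n-1}^{-1}e_n=e_ne_{n-1}X_n^{-1}L_{n-1}X_ne_{n-1}e_n=e_n(e_{n-1}L_{n-1}e_{n-1})e_n.$$
By induction this lies in $e_nB_{n-2}e_{n-1}e_n=B_{n-2}e_n$. ∎

## 4. The full twist

In this section we allow for the possibility that some labels do not occur.

**Proposition 3.** *$B_n$ is split semisimple. Its simple modules $V_n^\mu$ are indexed by a subset $\Lambda_n\subseteq\Gamma_n$ containing all $\mu$ of size $n$, according to the rule*
$$V_n^\mu=S^\mu\ \text{ if }|\mu|=n,\qquad e_{n-1}V_n^\mu\cong V_{n-2}^\mu\ \text{ if }|\mu|<n.\tag{5}$$
*If $|\mu|=n-2f$, then $Z_n$ acts on $V_n^\mu$ by a scalar in $\lambda^fk^\times$.*

*Proof.* For $n\le1$ this is (H). Let $n\ge2$, and write $B=B_n$, $e=e_{n-1}$ and $I=BeB$. Then $B/I=H_n$ is split semisimple. By Lemma 2, $a\mapsto x^{-1}ae$ is an algebra surjection $B_{n-2}\to eBe$. So $eBe$ is split semisimple (possibly zero) by induction. The radical $J$ of $B$ therefore satisfies
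$$J\subseteq I,\qquad eJe=0.$$

The eigenvalues of $Z_n$ in $H_n$ lie in $k^\times$. Those of $\lambda Z_{n-2}$ in $B_{n-2}$ lie in $\bigcup_{f\ge1}\lambda^fk^\times$. These sets are disjoint, and both elements are diagonalizable. So there is a polynomial $P$ with $P(Z_n)=0$ in $H_n$ and $P(\lambda Z_{n-2})=1$ in $B_{n-2}$.

The central element $z=P(Z_n)$ lies in $I$, and $ze=e$ by (4). Hence $z$ is an identity element for $I$, and
$$J=zJz\subseteq B(eJe)B=0.$$

Thus $B$ is semisimple. The simple modules killed by $e$ are the $S^\mu$. As for any idempotent in a semisimple algebra, $V\mapsto eV$ matches the remaining simple modules bijectively with the simple $eBe$-modules, and preserves endomorphism rings. This proves that $B$ is split and gives the labelling (5). The last assertion follows from $Z_ne=\lambda Z_{n-2}e$. ∎

**Proposition 4.** *If $\mu\in\Lambda_n$, then $\dim V_n^\mu=N(n,\mu)$.*

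*Proof.* Let $V=V_n^\mu$ and $|\mu|=n-2f$. The case $f=0$ is (H), so let $f\ge1$ and $e=e_{n-1}$. We compute the determinant of $Z_n$ on $V$ modulo $k^\times$ in two ways.

By Proposition 3 it is $\lambda^{f\dim V}$.

On the other hand, $Z_n$ is a word with $n$ letters $Y$ and $n(n-1)$ letters $X_i$. The eigenvalues of $Y$ lie in $k^\times$. Each $X_i$ is conjugate to $X_{n-1}$, which preserves the decomposition $V=eV\oplus\ker e$. It acts on $eV$ as $\lambda$, and by (2) its eigenvalues on $\ker e$ lie in $\{q,-q^{-1}\}\subset k^\times$. So the determinant is also $\lambda^{n(n-1)\dim eV}$.

Since $\lambda$ is transcendental over $k$,
$$f\dim V_n^\mu=n(n-1)\dim V_{n-2}^\mu .$$
The formula follows by induction on $f$. ∎

**Proposition 5.** *Let $n\geq1$ and $\mu\in\Lambda_n$. Every $\nu\in\Gamma_{n-1}$ with $\nu\sim\mu$ belongs to $\Lambda_{n-1}$, and $\operatorname{Res}V_n^\mu$ is the direct sum of these $V_{n-1}^\nu$, each occurring once.*

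*Proof.* We use induction on $n$. If $|\mu|=n$, this is (H). Otherwise let $|\mu|=n-2f$, $V=V_n^\mu$ and $e=e_{n-1}$.

By Lemma 2(b), $V=B_neV=B_{n-1}eV$. A $B_{n-1}$-homomorphism from $V$ is therefore determined by its restriction to $eV\cong V_{n-2}^\mu$. So for $\nu\in\Lambda_{n-1}$,
$$[\operatorname{Res}V:V_{n-1}^\nu]\le\dim\operatorname{Hom}_{B_{n-2}}(V_{n-2}^\mu,V_{n-1}^\nu).$$
By induction the right side is $1$ if $\nu\sim\mu$ and $0$ otherwise. Proposition 4 now gives
$$N(n,\mu)\le\sum_{\nu\in\Lambda_{n-1},\ \nu\sim\mu}N(n-1,\nu)\le\sum_{\nu\in\Gamma_{n-1},\ \nu\sim\mu}N(n-1,\nu).$$
By (1), the terms $\nu=\mu-\square$ contribute $\frac{|\mu|}{n}N(n,\mu)$ to the last sum, and the terms $\nu=\mu+\square$ contribute $\frac{2f}{n}N(n,\mu)$. The total is $N(n,\mu)$. Both inequalities are therefore equalities, which proves both assertions. ∎

## 5. One nonzero tangle

We use the following standard facts [RT, T, W2, LR]. Let $m\ge4$. The finite dimensional type 1 modules of $U_v(\mathfrak{so}_{2m})$ over $\mathbb C(v^{1/2})$ with weights in $\mathbb Z^m$ form a split semisimple ribbon category. Its simple objects $M(\omega)$ are indexed by the dominant weights, those with $\omega_1\ge\dots\ge\omega_{m-1}\ge|\omega_m|$. Let $W=M(1,0,\dots,0)$ be the vector representation.

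**(Q1)** $M(\omega)\otimes W$ is the direct sum of the $M(\omega')$ with $\omega'$ dominant and obtained by adding $\pm1$ to one coordinate of $\omega$. The double braiding acts on $M(\omega')$ by
$$v^{c(\omega')-c(\omega)-(2m-1)},\qquad\text{where } c(\omega)=\sum_i\omega_i(\omega_i+2m-2i).$$

**(Q2)** The Reshetikhin–Turaev functor assigns module homomorphisms to isotopy classes of coloured framed tangles, compatibly with composition and tensor product. Strands coloured $W$ need no orientation. They satisfy the Kauffman relations (R1) and (R2) with $\delta=v-v^{-1}$ and $\lambda=v^{1-2m}$, and a positive full twist of such a strand contributes the factor $v^{2m-1}$.

**Lemma 6.** *The element $E_n=e_1e_3\cdots e_{2n-1}$ is nonzero in $G_{2n}$.*

*Proof.* Fix $m\ge4$ and $\ell\ge1$. Regard the axis as an extra strand coloured by $M=M(\ell,\dots,\ell)$, and colour all other ribbons by $W$. Give a positive half twist the value $v^{m-1/2}$. This is consistent, because its square is the value of a full twist. By (Q2), the tangle monoid acts on $M\otimes W^{\otimes 2n}$, with $Y$ acting as $v^{m-1/2}$ times the double braiding of $M\otimes W$.

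By (Q1), $M\otimes W$ has just two summands, with highest weights $(\ell+1,\ell,\dots,\ell)$ and $(\ell,\dots,\ell,\ell-1)$. The double braiding acts on them by $v^{2\ell}$ and $v^{2-2\ell-2m}$. Specialize the parameters by
$$q\mapsto-v^{-1},\qquad\lambda\mapsto v^{1-2m},\qquad u\mapsto v^{2\ell+m-1/2}.\tag{6}$$
The denominators $\delta$ and $1-q_0\lambda$ remain nonzero. Relations (R1) and (R2) hold by (Q2), and we check (R3).

- The eigenvalues of $Y$ are $u$ and $v/u=-1/(qu)$, so $Y^2=q_1Y+q_0$.
- The relation $YX_1Ye_1=e_1$ is an isotopy.
- Since $M$ has only scalar endomorphisms, $e_1Ye_1=A'e_1$ for a scalar $A'$. Multiplying $Ye_1=q_1e_1+q_0Y^{-1}e_1=q_1e_1+q_0X_1Ye_1$ on the left by $e_1$ gives $A'=q_1x+q_0\lambda A'$. Hence $A'=A$.

By functoriality the relations also hold locally. The tangle $E_n$ acts as a tensor product of nonzero operators, so it acts nontrivially.

Suppose that $E_n=0$ in $G_{2n}$. Write $E_n$ as a finite $K$-linear combination of instances of the relations, and clear denominators. This gives a nonzero polynomial $g(q,\lambda,u)$ such that $gE_n$ acts as zero in each of the representations above. So $g$ vanishes under (6) for all $m$ and $\ell$. But if we choose $m$ large and then $\ell$ large, the monomials of $g$ specialize to nonzero multiples of distinct powers of $v^{1/2}$. This is a contradiction. ∎

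**Proof of parts 1 and 2 of the Theorem.** Let $n\geq1$. The algebra $G_{2n}$ is a quotient of $B_{2n}$, so it is semisimple. By Lemma 6 it has a simple module $V$ with $E_nV\ne0$. Applying (5) $n$ times shows that $V=V_{2n}^{\varnothing}$, where $\varnothing$ is the pair of empty diagrams.

Every $\mu\in\Gamma_n$ begins a path
$$\mu=\mu_n\sim\mu_{n+1}\sim\dots\sim\mu_{2n}=\varnothing,\qquad \mu_j\in\Gamma_j.$$
To find one, remove the boxes of $\mu$ one at a time, and then alternately add and remove a box. Apply Proposition 5 along this path, starting at level $2n$. It shows that $\mu\in\Lambda_n$ and that $V_n^\mu$ occurs in $V$.

Thus $\Lambda_n=\Gamma_n$, and $B_n$ acts faithfully on $V$. This action factors through $B_n\to B_{n+1}$. It also factors through $\Psi_n$, since adding vertical ribbons maps $G_n$ to $G_{2n}$. So both maps are injective.

Propositions 3–5 give the remaining assertions, except for the total dimension. By (1), that is
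$$\sum_{\mu\in\Gamma_n}N(n,\mu)^2=n!\sum_{r+2f=n}\frac{n!\,2^r}{f!\,f!\,r!}=n!\binom{2n}{n}=2^n(2n-1)!!.$$
Here the middle sum is the constant term of $(t+2+t^{-1})^n$. ∎

## 6. The trace

We now prove part 3. By (5) and part 1, every simple $B_n$-module has the form $e_{n+1}V_{n+2}^\mu$. Hence
$$a\mapsto ae_{n+1}\ \text{ is injective on }B_n\qquad(n\ge0).\tag{7}$$
Together with Lemma 2(c), this shows that $e_nae_n=x\varepsilon(a)e_n$ defines a unital $B_{n-1}$-bimodule map $\varepsilon:B_n\to B_{n-1}$. So $\operatorname{tr}=\varepsilon^n$ is compatible with the inclusions. By (3), for $a\in B_n$,
$$\varepsilon(ae_n)=x^{-1}a,\qquad\varepsilon(aX_n^{\pm1})=x^{-1}\lambda^{\mp1}a.\tag{8}$$
This is the Markov property.

**The trace property.** The algebra $B_1$ is commutative. Let $n\ge2$ and $b\in B_n$. For $a\in B_{n-1}$, induction gives
$$\operatorname{tr}(ab)=\operatorname{tr}(a\varepsilon(b))=\operatorname{tr}(\varepsilon(b)a)=\operatorname{tr}(ba).$$
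It remains to treat the generator $a=X_{n-1}$. In $B_{n+2}$, put $h=e_ne_{n-1}e_{n+1}$ and let $h'$ be its reverse. The definition of $\varepsilon$ and (3) give
$$h'bh=x^2\varepsilon^2(b)\,e_{n-1}e_{n+1},\qquad X_{n-1}h=X_n^{-1}e_{n-1}e_{n+1}=X_{n+1}h.$$
Since $X_{n+1}$ commutes with $b$,
$$h'X_{n-1}bh=h'X_{n+1}bh=h'bX_{n+1}h=h'bX_{n-1}h.$$
Applying (7) twice gives $\varepsilon^2(X_{n-1}b)=\varepsilon^2(bX_{n-1})$, as required.

**Faithfulness.** We use induction on $n$, the case $n=0$ being trivial. Suppose that $a\in B_n$ and $\operatorname{tr}(B_na)=0$. For $b\in B_n$ and $c\in B_{n-1}$ we have $\operatorname{tr}(c\,\varepsilon(ba))=\operatorname{tr}(cba)=0$. So $\varepsilon(ba)=0$ by induction. Lemma 2(b), read backwards, now gives
$$e_nB_{n+1}ae_n=e_nB_nae_n=0.$$
The left ideal $B_{n+1}ae_n$ therefore has square zero. Since $B_{n+1}$ is semisimple, $ae_n=0$. Then $a=x\,\varepsilon(ae_n)=0$ by (8).

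**Weights.** All minimal idempotents $p$ in the component $\mu$ of $B_n$ have the same trace $t_n(\mu)$, which is nonzero by faithfulness. By (5), the idempotent $x^{-1}pe_{n+1}$ has rank one on $V_{n+2}^\mu$ and kills every other simple $B_{n+2}$-module. So it is a minimal idempotent in the component $\mu$ of $B_{n+2}$, and (8) gives
$$t_{n+2}(\mu)=x^{-2}t_n(\mu).$$
Thus $Q_\mu=x^nt_n(\mu)$ is a nonzero element of $K$ independent of $n$. This completes the proof of the Theorem. ∎

## 7. The field $K_0$

The algebras $B_n$ and $G_n$ arise from their $K_0$-forms by extension of scalars, and Section 3 holds over $K_0$. Injectivity of a linear map, vanishing of the radical and nondegeneracy of a bilinear form all descend from $K$ to $K_0$. Hence $B_n(K_0)\cong G_n(K_0)$, this algebra is semisimple, and $\operatorname{tr}$ is a faithful $K_0$-valued trace on it.

The nontrivial automorphism of $K/K_0$ interchanges the two eigenvalues of $Y$, so it interchanges $S^{(\alpha,\beta)}$ and $S^{(\beta,\alpha)}$. It fixes the $e_i$, so by (5) it also interchanges $V_n^{(\alpha,\beta)}$ and $V_n^{(\beta,\alpha)}$. The simple components of $B_n(K_0)$ are therefore indexed by the *unordered* pairs of Young diagrams of total size $n,n-2,\dots$. Over $K$ they split into the components described in the Theorem.
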